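\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B^n}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\Hh}{\mathcal H^{n-1}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Cavities and the sharp upper bound for the trace constant near the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau(E)$ be the Figalli--Maggi--Pratelli trace constant of a set of finite perimeter $E\subset\R^n$, $n\ge2$. Su, Wang and Zhang recently constructed perforated balls whose trace constant lies just below $\tau(\B)$.

We show that the ball does not maximize $\tau$, even locally, and we find the sets that do so when the isoperimetric deficit is small. For small $\rho$, the shell $\B\setminus\overline B_\rho$ has the largest trace constant among all sets whose deficit does not exceed its own, and every extremal is a ball with one spherical cavity. We then determine all values of $\tau$ on balls with infinitely many holes and a small bound on their total perimeter. These values include $\tau(\B)$ and larger ones.

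Finally, we characterize the condition $\tau(E)>1$ with no hypothesis on the topological boundary.
\end{abstract}

\maketitle

\section{Introduction}

The mass transportation proof of the sharp quantitative isoperimetric inequality by Figalli, Maggi and Pratelli \cite{FMP} passes through a trace inequality on rough sets. The constant in that inequality is governed by the following scale-invariant quantity.

\begin{defn}
Let $E\subset\R^n$, $n\ge2$, have finite perimeter and $0<|E|<\infty$. Its trace constant is
$$\tau(E):=\inf\left\{\frac{P(F)}{\Hh(\partial^*E\cap\partial^*F)}:\ F\subset E,\ 0<|F|\le\frac{|E|}2\right\},$$
where $F$ ranges over sets of finite perimeter. Its isoperimetric deficit is
$$\delta(E):=\frac{P(E)}{n\omega_n^{1/n}|E|^{(n-1)/n}}-1,\qquad \omega_n=|\B|.$$
\end{defn}

Cianchi, Ferone, Nitsch and Trombetti \cite{CFNT18} proved that $\tau(\B)$ is attained by a half-moon $\B\setminus\overline B(-d_*e,R_*)$, where $e$ is any unit vector. We write $H_*$ for the area of the part of $\Sp$ that bounds it, and
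$$r_*:=R_*-d_*\in(0,1)$$
for its distance from the origin. In \cite{CFNT17} the same authors showed that balls are optimal for two related trace constants, in which the normalization is imposed on the boundary instead of the volume. Their theorem gives $\tau(\Omega)\le1+2\omega_{n-1}/(n\omega_n)$ for admissible domains, a bound that the ball does not attain.

The closest earlier work is that of Su, Wang and Zhang \cite[Theorem 1.3]{SWZ}. For every $\epsilon>0$ they found an open set $\Omega=\B\setminus D$, with $D$ an infinite union of balls, such that
\begin{equation}\label{swz}
\tau(\B)-\epsilon<\tau(\Omega)<\tau(\B)\qquad\text{and}\qquad P(D)\le C(n)\epsilon .
\end{equation}
Their set also satisfies
\begin{equation}\label{hyp}
\Hh(\partial\Omega\setminus\partial^*\Omega)=0 .
\end{equation}

These results suggest that $\tau(E)\le\tau(\B)$ for every $E$. This is false in every dimension. A cavity inside $B_{r_*}$ touches none of the optimal half-moons, but it reduces the volume they are allowed to occupy. Our main theorem says that, at small deficit, such a cavity is the best possible modification of the ball. Put $A_\rho:=\B\setminus\overline B_\rho$.

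\begin{thm}\label{main}
For every $n\ge2$ there is $\rho_0=\rho_0(n)>0$ such that, for $0<\rho\le\rho_0$ and every set $E\subset\R^n$ of finite perimeter with $0<|E|<\infty$,
$$\delta(E)\le\delta(A_\rho)\quad\Longrightarrow\quad\tau(E)\le\tau(A_\rho).$$
If $\delta(E)\le\delta(A_\rho)$ and $\tau(E)=\tau(A_\rho)$, then, up to a similarity and a null set, $E=\B\setminus B(y,\rho)$ with $B(y,\rho)\subset\B$. Moreover, $\tau(A_\rho)$ is strictly increasing on $(0,\rho_0]$, and
\begin{equation}\label{expansion}
\tau(A_\rho)=\tau(\B)+\gamma_n\rho^n+O(\rho^{2n}),\qquad \gamma_n:=\frac{(n-1)\omega_n}{2R_*H_*}.
\end{equation}
\end{thm}

In particular,
$$\max\{\tau(E):\delta(E)\le\delta\}=\tau(\B)+(\gamma_n+o(1))\,\delta^{\frac n{n-1}}\qquad\text{as }\delta\to0^+.$$

\begin{rem}
In the plane $d_*=1$, so $R_*=1.1587\ldots$ is the length of the rope in the classical grazing goat problem. Then $\tau(\mathbb B^2)=1+R_*/2$, $r_*=R_*-1$ and $\gamma_2\approx0.356$.
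\end{rem}

We can now replace \eqref{swz} by the exact range of possible values.

\begin{thm}\label{range}
Let $0<\rho\le\rho_0$ and $t\in\R$. The following are equivalent:
\begin{enumerate}[(i)]
\item $1\le t<\tau(A_\rho)$;
\item there is a union $D$ of infinitely many disjoint closed balls contained in $\B$ such that $P(D)\le P(B_\rho)$ and $\tau(\B\setminus D)=t$.
\end{enumerate}
In (ii) one can require $\B\setminus D$ to be a domain satisfying \eqref{hyp}. Alternatively, one can require $D$ to be dense in $\B$.
\end{thm}

Thus $\tau(\B\setminus D)=\tau(\B)$ and $\tau(\B\setminus D)>\tau(\B)$ both occur with $P(D)$ arbitrarily small. The next result shows that the position of the holes decides the sign, and that the threshold is $r_*$.

\begin{thm}\label{threshold}
Let $0<r<1$.
\begin{enumerate}[(i)]
\item If $r<r_*$, then $\tau(\B\setminus\overline B(y,\rho))=\tau(A_\rho)>\tau(\B)$ whenever $\overline B(y,\rho)\subset B_r$ and $\rho$ is small in terms of $n$ and $r$.
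\item If $r>r_*$, there are $\eta,c>0$, depending only on $n$ and $r$, such that
$$\tau(E)\le\tau(\B)-c\min\{\delta(E),1\}$$
for every set $E$ of finite perimeter with $B_r\subset E$ and $|E\Delta\B|\le\eta$. No smaller power of $\delta(E)$ can be used.
\end{enumerate}
\end{thm}

The holes in \cite{SWZ} lie outside such a ball $B_r$. By (ii), the strict upper bound and the perimeter bound in \eqref{swz} hold for \emph{every} perforation by disjoint balls of small total perimeter outside $B_r$ that satisfies the lower bound there. Also by (ii), the ball is a strict local maximizer among convex sets.

In \cite[Theorem 1.4]{SWZ} it is shown that, under \eqref{hyp}, a set has $\tau>1$ exactly when it is equivalent to an admissible domain. By Theorem \ref{range}, hypothesis \eqref{hyp} cannot be dropped. Indeed, if $D$ is dense, then $\B\setminus D$ is not equivalent to any open set, although its trace constant may exceed $\tau(\B)$. The following criterion holds without \eqref{hyp}. Set
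$$I(E):=\inf_{F\subset E,\ 0<|F|\le|E|/2}\frac{P(F;E^{(1)})}{|F|^{(n-1)/n}},\qquad M(E):=\sup_{x\in\R^n,\ r>0}\frac{P(E;B(x,r))}{r^{n-1}},$$
where $E^{(1)}$ is the set of points of density one of $E$.

\begin{thm}\label{char}
For every set $E\subset\R^n$ of finite perimeter with $0<|E|<\infty$,
$$c(n)\frac{I(E)^n}{M(E)}\le\tau(E)-1\le C(n)\min\left\{I(E),\frac1{M(E)}\right\}.$$
In particular, $\tau(E)>1$ if and only if $I(E)>0$ and $M(E)<\infty$.
\end{thm}

Unlike the John-type characterization in \cite[Corollary 1.8]{SWZ}, this requires no separation property. The upper bound is close to the proof of that corollary. The lower bound is a covering argument in the manner of Gustin \cite{G} and Meyers--Ziemer \cite{MZ}; see \cite{HLLW} for such inequalities on John domains.

To prove Theorem \ref{main} we cut $E$ by spheres and average over their directions. Averaging of flat cuts was used in \cite{CFNT17}. For spherical cuts, the averaged integrand turns out to be bounded by a harmonic function. Harmonicity forces its second-order term to be a multiple of the second-order term of the isoperimetric deficit, and the remainder is absorbed by the inequality of Fusco and Julin \cite{FJ}. The gain from a cavity recalls the failure of Weinstock's inequality for annuli; see \cite{GP}.

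\begin{rem}
The constant $\rho_0$ is not explicit. We do not determine the supremum of $\tau$ over sets of arbitrary deficit, nor whether the ball is the global maximizer among convex sets.
\end{rem}

Section \ref{prelim} fixes notation and describes the extremal sets of the ball. Section \ref{holes} treats a single small hole. Theorems \ref{main} and \ref{threshold} are proved in Section \ref{upper}, Theorem \ref{range} in Section \ref{constr}, and Theorem \ref{char} in Section \ref{last}.

\section{Preliminary}\label{prelim}

\subsection{Notation and some elementary facts}

We write $B_r=B(0,r)$ and $\hat x=x/|x|$. The outer normal of $E$ is $\nu_E$, and $de$ is the normalized measure on $\Sp$. Constants $c,C>0$ depend only on $n$ unless stated otherwise. For $F\subset E$ put
$$h_E(F):=\Hh(\partial^*E\cap\partial^*F),\qquad\sigma(E):=\tau(E)-1.$$
We call $F\subset E$ a \emph{competitor} if it has finite perimeter and $|F|\le|E|/2$.

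We use freely the formulas for the reduced boundaries of unions, intersections and differences \cite[Theorem 16.3]{M}. They give
$$P(F)=P(F;E^{(1)})+h_E(F),\qquad h_E(F)+h_E(E\setminus F)=P(E).$$
So $\sigma(E)$ is the largest number with $\sigma(E)h_E(F)\le P(F;E^{(1)})$ for all competitors. By the isoperimetric inequality, competitors satisfy
\begin{equation}\label{reliso}
P(F;E^{(1)})\ge\frac{\sigma(E)}{1+\sigma(E)}P(F)\ge\frac{\sigma(E)}{1+\sigma(E)}\,n\omega_n^{1/n}|F|^{\frac{n-1}n}.
\end{equation}
If $U$ is open with smooth boundary near $\overline E$, then testing with $E\cap U$ and $E\setminus U$ gives
\begin{align}
\sigma(E)\Hh(\partial^*E\cap U)&\le\Hh(E^{(1)}\cap\partial U)&&\text{if }|E\cap U|\le|E|/2,\label{test}\\
\sigma(E)P(E)&\le2\Hh(E^{(1)}\cap\partial U)&&\text{if }|E\cap U|=|E|/2.\label{bisect}
\end{align}

\begin{lem}[{\cite[Theorem 1.1]{FJ}}]\label{FJlem}
If $K$ has finite perimeter and $|K|=\omega_n$, there is $y\in\R^n$ such that
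$$|K\Delta B(y,1)|^2+\int_{\partial^*K}\Big|\nu_K-\frac{x-y}{|x-y|}\Big|^2d\Hh\le C\,(P(K)-n\omega_n).$$
\end{lem}

By the divergence theorem, the integral equals $2P(K)-2(n-1)\int_K|x-y|^{-1}dx$. It is therefore smallest when $y$ maximizes $\int_K|x-y|^{-1}dx$. We call such a point a \emph{center} of $K$.

\subsection{The extremal sets of the ball}

For $0<v\le\omega_n/2$ let
$$\lambda(v):=\inf\left\{\frac{P(F;\B)}{h_{\B}(F)}:F\subset\B,\ 0<|F|\le v\right\},\qquad\lambda_*:=\lambda(\omega_n/2)=\sigma(\B),$$
and put $v_\rho:=|A_\rho|/2=\omega_n(1-\rho^n)/2$. For $F\subset\B$ the divergence theorem gives
\begin{equation}\label{div}
P(F;\B)-\lambda h_{\B}(F)=\int_{\partial^*F\cap\B}(1+\lambda x\cdot\nu_F)\,d\Hh-n\lambda|F|.
\end{equation}
For $0\le\lambda\le1$, this is lower semicontinuous along $L^1$-convergent sequences of bounded perimeter, by Reshetnyak's theorem \cite[Theorem 2.38]{AFP}.

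The shape of the minimizer for $v=\omega_n/2$ is due to \cite{CFNT18}, and Step 2 below follows the reduction used there. We give a full proof because we also need smaller volumes, rigidity and nondegeneracy.

\begin{lem}\label{ball}
There is $v_0<\omega_n/2$ with the following property. For $v\in[v_0,\omega_n/2]$ we have $0<\lambda(v)<1$, and there are $R=R(v)>1$ and $d=d(v)\in(0,R)$, smooth in $v$, such that $L_v:=\B\setminus\overline B(-de,R)$ has volume $v$ and:
\begin{enumerate}[(i)]
\item $L_v$ attains $\lambda(v)$, and every set attaining $\lambda(v)$ meets $B_{R-d}$ in a null set;
\item $x\cdot(x+de)=R\lambda(v)$ on $\Sp\cap\partial B(-de,R)$;
\item $\lambda$ is smooth and $\lambda'(v)=-(n-1)/(R\,h_{\B}(L_v))<0$;
\item if $L=\B\setminus\overline B(-d'e,R')$ has volume $v$ and $(d',R')$ is close to $(d,R)$, then
$$P(L;\B)-\lambda(v)h_{\B}(L)\ge c(v)\,(1/R'-1/R)^2,\qquad c(v)>0.$$
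\end{enumerate}
\end{lem}

\begin{proof}
\step{Step 1: Existence.}
A half-ball has quotient $2\omega_{n-1}/(n\omega_n)$. This equals $2/\pi$ for $n=2$ and is at most $1/2$ for $n\ge3$. Flat cuts therefore show that $\lambda(v)<2^{-(n-1)/n}$ for $v$ near $\omega_n/2$.

The divergence theorem and the relative isoperimetric inequality give
$$h_{\B}(F)\le P(F;\B)+n|F|\le(1+C|F|^{1/n})P(F;\B).$$
Hence $\lambda(v)>0$, and the volumes along a minimizing sequence stay away from $0$. By compactness and \eqref{div} there is a minimizer $F$. It satisfies $0<h_{\B}(F)<n\omega_n$, because $h_{\B}(F)=n\omega_n$ would give $P(F;\B)=P(\B\setminus F)\ge2^{-(n-1)/n}n\omega_n$.

\step{Step 2: Reduction to two parameters.}
For $\vartheta,\alpha\in(0,\pi)$ let $C_\vartheta=\{x\in\Sp:x\cdot e>\cos\vartheta\}$. Let $L(\vartheta,\alpha)\subset\B$ be bounded by $C_\vartheta$ and by the spherical or flat cap with the same rim that makes interior angle $\alpha$ with $C_\vartheta$. With $\varphi=\vartheta-\alpha$, this cap has curvature $\kappa=\sin\varphi/\sin\vartheta$. When $\kappa>0$,
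$$L(\vartheta,\alpha)=\B\setminus\overline B(-de,R),\qquad R=1/\kappa,\quad d=\sin\alpha/\sin\varphi.$$

Put $H=\Hh(C_\vartheta)$ and $V=|L(\vartheta,\alpha)|$. For fixed $\vartheta$, the volume $V$ increases from $0$ to $\omega_n$, with $\partial_\alpha V>0$. Also $\partial_\vartheta V>0$. To see this, map $\B$ onto a half-space by a M\"obius transformation sending $e$ to $0$ and $-e$ to $\infty$. The sets $L(\cdot,\alpha)$ become the dilates of one truncated ball whose base is centered at $0$, and its curved boundary moves outward with positive speed.

Thus $(H,V)\in(0,n\omega_n)\times(0,\omega_n)$ are smooth coordinates, and $\partial\alpha/\partial H<0$ at fixed $V$. Let $\Gamma(H,V)=P(L;\B)$. The first variation of area gives
\begin{equation}\label{firstvar}
\Gamma_H=\cos\alpha,\qquad\Gamma_V=-(n-1)\kappa,\qquad\text{and hence}\quad\Gamma_{HH}>0.
\end{equation}

Let $F^s$ be the spherical symmetral of $F$ about $e$. It has the same volume as $F$ in each $B_r$, and $P(F^s;\B)\le P(F;\B)$ by \cite[Theorem 1.1]{CPS}. Since $h_{\B}(F)=\lim_{r\uparrow1}|F\setminus B_r|/(1-r)$, the trace of $F^s$ on $\Sp$ is a cap of area $h_{\B}(F)$. Let $L$ be the member of our family with this cap and with volume $|F|$. Then
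$$P(L;\B)\le P(F^s;\B).$$
Indeed, if $L=\B\setminus\overline{B'}$ for a ball $B'$, apply the isoperimetric inequality to $(\B\setminus F^s)\cup(B'\setminus\B)$, which has the volume of $B'$. In this case equality forces $F^s=L$. If $L=\B\cap B'$, use $F^s\cup(B'\setminus\B)$ instead. If $\kappa=0$, use the divergence theorem with the constant field $e$.

\step{Step 3: The optimality conditions.}
The set $L$ is a minimizer, so \eqref{firstvar} gives $\cos\alpha=\Gamma/H=\lambda(v)$ and $\kappa\ge0$. If $\kappa=0$, then $\Gamma/H$ is the mean of $x\cdot e$ over $C_\vartheta$, which exceeds $\cos\vartheta=\cos\alpha$. Hence $\kappa>0$, and consequently $V=v$ and $F^s=L$.

The function $H\Gamma_H-\Gamma$ has positive derivative in $H$. Its zero is therefore unique and depends smoothly on $v$. This gives (i), (ii) and (iii). For (iv), note that $\Gamma(\cdot,v)-\lambda(v)H$ has a nondegenerate minimum with value $0$, and that $\kappa$ is a smooth function of $H$.

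Since $|\B\cap B(-de,R)|\ge\omega_n/2$, the ball $B(-de,R)$ is not contained in $\{x\cdot e<0\}$. So $d<R$. By (ii), $d^2=1+R^2-2R\lambda$, whence $2R\lambda>1$. If $n\ge3$, then $\lambda_*\le1/2$, so $R(\omega_n/2)>1$, and $R>1$ on $[v_0,\omega_n/2]$ after increasing $v_0$.

If $n=2$, the identity $\Gamma=H\cos\alpha$ reads $\varphi\sin(\varphi+\alpha)=(\varphi+\alpha)\sin\varphi\cos\alpha$, that is, $\varphi\cot\varphi=\alpha\cot\alpha$. Thus $\varphi=\alpha$, $R>d=1$ and $\lambda=R/2$.
\end{proof}

\section{Removing one small ball}\label{holes}

The first lemma shows that a competitor with little volume near a spherical hole gains nothing from it.

\begin{lem}\label{cut}
Let $0<\lambda<1$, let $E$ have finite perimeter, and let $D$ be a closed ball with $D\subset B(x_0,r')\subset B(x_0,r'')\subset E$, where $r'<r''$. Put $\Omega=E\setminus D$. If $F\subset\Omega$ has finite perimeter and
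$$|F\cap B(x_0,r'')|<\omega_n\big((1-\lambda)(r''-r')/4\big)^n,$$
then some $F'\subset F$ satisfies
$$P(F;\Omega^{(1)})-\lambda h_\Omega(F)\ge P(F';E^{(1)})-\lambda h_E(F').$$
\end{lem}

\begin{proof}
Let $k=(1-\lambda)/4$, $G_r=F\cap B(x_0,r)$ and $m(r)=|G_r|$. Suppose that $m'(r)>kP(G_r)$ for a.e. $r\in(r',r'')$. The isoperimetric inequality then gives $(m^{1/n})'\ge k\omega_n^{1/n}$, contrary to the hypothesis. So there is $r\in(r',r'')$ such that $m'(r)\le kP(G_r)$ and, with $F'=F\setminus G_r$,
$$P(F;E^{(1)})=P(G_r)+P(F';E^{(1)})-2m'(r).$$

Put $h_D=\Hh(\partial^*F\cap\partial D)$. By the isoperimetric inequality,
$$P(D)\le P(G_r\cup D)=P(G_r)+P(D)-2h_D,$$
so $h_D\le P(G_r)/2$. We also have
\begin{equation}\label{split}
P(F;\Omega^{(1)})=P(F;E^{(1)})-h_D,\qquad h_\Omega(F)=h_E(F)+h_D,
\end{equation}
and $h_E(F')=h_E(F)$. The difference of the two sides of the claim is therefore
$$P(G_r)-2m'(r)-(1+\lambda)h_D\ge\Big(1-2k-\frac{1+\lambda}2\Big)P(G_r)=0.\qedhere$$
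\end{proof}

\begin{lem}\label{tiny}
Let $0<\lambda<1$ and $\sigma(E)\ge\lambda$, and let $y$ be an interior point of $E$. Then, for small $\rho$,
$$\sigma(E\setminus\overline B(y,\rho))\ge\lambda-C(E,y,\lambda)\rho^{n-1}.$$
\end{lem}

\begin{proof}
Fix $\ell$ with $B(y,2\ell)\subset E$. Let $\rho<\ell$, $D=\overline B(y,\rho)$, and let $F$ be a competitor in $\Omega=E\setminus D$. If Lemma \ref{cut} applies with $x_0=y$, $r'=\ell$ and $r''=2\ell$, then $P(F;\Omega^{(1)})\ge\lambda h_\Omega(F)$.

Otherwise $|F|$ is bounded below independently of $\rho$. By \eqref{reliso} and \eqref{split}, so is $P(F;\Omega^{(1)})$ when $\rho$ is small. Then \eqref{split} gives
$$\lambda h_\Omega(F)\le P(F;\Omega^{(1)})+2P(D)\le(1+C\rho^{n-1})P(F;\Omega^{(1)}).\qedhere$$
\end{proof}

\begin{prop}\label{core}
Let $0<r<r_*$. If $\overline B(y,\rho)\subset B_r$ and $\rho$ is small in terms of $n$ and $r$, then $\sigma(\B\setminus\overline B(y,\rho))=\lambda(v_\rho)$.
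\end{prop}

\begin{proof}
For small $\rho$ the half-moon $L_{v_\rho}$ is at positive distance from $B_r$. It is a competitor with quotient $\lambda(v_\rho)$, which proves one inequality.

Suppose that the other fails for closed balls $D_j\subset B_r$ with radii $\rho_j\to0$. Put $\lambda_j=\lambda(v_{\rho_j})$ and $\Omega_j=\B\setminus D_j$. There are $F_j\subset\Omega_j$ with $|F_j|\le v_{\rho_j}$ and $P(F_j;\Omega_j)<\lambda_jh_{\Omega_j}(F_j)$. Fix $r''\in(r,r_*)$. By Lemma \ref{cut} and the definition of $\lambda_j$, the volumes $|F_j\cap B_{r''}|$ are bounded below. By \eqref{split},
$$P(F_j;\B)-\lambda_jh_{\B}(F_j)\le2P(D_j)\to0.$$
A subsequence converges in $L^1$ to a set $F$ with $|F|\le\omega_n/2$ and $|F\cap B_{r''}|>0$. By \eqref{div}, $P(F;\B)\le\lambda_*h_{\B}(F)$. So $F$ attains $\lambda_*$, contradicting Lemma \ref{ball}(i).
\end{proof}

Together with Lemma \ref{ball}(iii), this proves Theorem \ref{threshold}(i), the monotonicity of $\tau(A_\rho)$, and \eqref{expansion}.

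\section{Proof of Theorems \ref{main} and \ref{threshold}}\label{upper}

\subsection{Sets whose boundary lies near the sphere}

Fix $v\in[v_0,\omega_n/2]$, and write $\lambda,R,d$ for the corresponding values. Put $\kappa=1/R$ and $t_0=R-d$. For $e\in\Sp$ and $x\in B_R$ let $x'=x-(x\cdot e)e$, and define
$$f_e(x)=x\cdot e+R-\sqrt{R^2-|x'|^2},\qquad X_e(x)=\frac{\nabla f_e}{|\nabla f_e|}=\kappa x'+\sqrt{1-\kappa^2|x'|^2}\;e.$$
The level sets of $f_e$ are pieces of spheres of radius $R$, and $\operatorname{div}X_e=(n-1)\kappa$. Since $R>1$, we have $\B\cap\{f_e>t_0\}=L_v$.

Suppose $B_{1-\epsilon}\subset K\subset B_{1+\epsilon}$ with $\epsilon$ small. Then there is a unique $t(e)$, continuous in $e$, such that
\begin{equation}\label{level}
U_e:=\{f_e>t(e)\}\quad\text{satisfies}\quad|K\cap U_e|=v,\qquad\text{and}\quad|t(e)-t_0|\le C|K\Delta\B|.
\end{equation}

\begin{prop}\label{average}
There are $\epsilon_1,c,C>0$, depending only on $n$, with the following property. Let $v\in[v_0,\omega_n/2]$. Let $K$ be a set of finite perimeter with a center at the origin, with $|K|=\omega_n$ and $B_{1-\epsilon_1}\subset K\subset B_{1+\epsilon_1}$. Then
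\begin{gather}
\int_{\Sp}\Big[\Hh(K^{(1)}\cap\partial U_e)-\lambda(v)\Hh(\partial^*K\cap U_e)\Big]de\le-c\,\delta(K),\label{avg}\\
\int_{\partial^*K}(|x|-1)^2\,d\Hh\le C\delta(K).\label{radial}
\end{gather}
\end{prop}

\begin{proof}
\step{Step 1: A boundary integral.}
Put $\beta=(n-1)\kappa v/(n\omega_n)$. Let $Z\subset\subset B_R$ have finite perimeter, and let $U=\{f_e>t\}$ satisfy $|Z\cap U|=v|Z|/\omega_n$. Then
$$\int_{Z\cap U}\operatorname{div}X_e\,dx=\beta n|Z|=\beta\int_{\partial^*Z}x\cdot\nu_Z\,d\Hh.$$
The outer normal of $U$ is $-X_e$. The divergence theorem on $Z\cap U$ thus gives
\begin{equation}\label{flux}
\Hh(Z^{(1)}\cap\partial U)-\lambda\Hh(\partial^*Z\cap U)\le\int_{\partial^*Z}\big[\chi_U(X_e\cdot\nu_Z-\lambda)-\beta x\cdot\nu_Z\big]d\Hh.
\end{equation}
The only term discarded is $\Hh(\{\nu_Z=\nu_U\})$, so equality holds for $Z=\B$.

For $x\in B_R$ and $\nu\in\Sp$ define
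\begin{align*}
G(x,\nu)&=\int_{\Sp}\chi_{U_e}(x)\,(X_e(x)\cdot\nu-\lambda)\,de-\beta x\cdot\nu,\\
\Phi(x,\nu)&=\int_{\Sp}(X_e(x)\cdot\nu-\lambda)_+\,de-\beta x\cdot\nu.
\end{align*}
By \eqref{flux}, the left side of \eqref{avg} is at most $\int_{\partial^*K}G(x,\nu_K)\,d\Hh$. Moreover $G\le\Phi$, and $\Phi$ does not depend on the unknown levels $t(e)$.

\step{Step 2: The function $\Phi$ is harmonic in $x$.}
We have
$$X_e(x)-\kappa x=\big(\sqrt{1-\kappa^2|x'|^2}-\kappa x\cdot e\big)e,$$
which is a positive multiple of $e$ because $\kappa|x|<1$. So $\xi=X_e(x)$ is the point where the ray from $\kappa x$ in direction $e$ meets $\Sp$. Changing variables from $e$ to $\xi$ gives
$$\Phi(x,\nu)=\int_{\Sp}(\xi\cdot\nu-\lambda)_+\,\frac{\xi\cdot(\xi-\kappa x)}{|\xi-\kappa x|^n}\,d\xi-\beta x\cdot\nu,$$
where $d\xi$ is again normalized. The kernel is the double layer kernel. Hence $\Phi(\cdot,\nu)$ is harmonic in $B_R$, and it depends smoothly on $v$.

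\step{Step 3: Expansion of $\Phi$ at $x=\nu$.}
Let $\psi(r)=\Phi(r\nu,\nu)$, which does not depend on $\nu$. If $x\in\Sp$ makes angle $\theta$ with $e$, then
$$X_e(x)\cdot x=\cos\big(\theta-\arcsin(\kappa\sin\theta)\big).$$
Both this quantity and $f_e(x)$ are strictly decreasing in $\theta\in[0,\pi]$, since $\kappa<1$. By Lemma \ref{ball}(ii),
\begin{equation}\label{signs}
X_e(x)\cdot x>\lambda\iff f_e(x)>t_0\qquad\text{for }x\in\Sp.
\end{equation}
So \eqref{flux} with $Z=\B$, averaged in $e$, gives
$$n\omega_n\psi(1)=P(L_v;\B)-\lambda h_{\B}(L_v)=0.$$

Next take $Z=B_r$ with $r$ near $1$. The set $L=r^{-1}(B_r\cap U)$ is a half-moon of volume $v$, cut out by a sphere of radius $R/r$. By \eqref{flux} and Lemma \ref{ball}(iv),
$$n\omega_n\psi(r)\ge P(L;\B)-\lambda h_{\B}(L)\ge c(v)\kappa^2(r-1)^2.$$
Therefore $\psi'(1)=0$ and $a:=\psi''(1)/2>0$. By continuity, $a$ is bounded below for $v\in[v_0,\omega_n/2]$.

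The function $\Phi(\cdot,\nu)$ is harmonic and is invariant under the orthogonal maps fixing $\nu$. Its Hessian at $\nu$ is thus determined by $a$:
$$\Phi(x,\nu)=a\Big((x\cdot\nu-1)^2-\frac{|x|^2-(x\cdot\nu)^2}{n-1}\Big)+O(|x-\nu|^3).$$
Write $z=|x|-1$ and $q=1-\hat x\cdot\nu\in[0,2]$. Then
$$x\cdot\nu-1=z-(1+z)q,\quad|x|^2-(x\cdot\nu)^2=(1+z)^2q(2-q),\quad|x-\nu|^2=z^2+2(1+z)q.$$
With $b=2a/(n-1)$ we obtain, uniformly in $v$,
\begin{equation}\label{taylor}
\Phi(x,\nu)=-b\Big(q-\frac{n-1}2z^2\Big)+O\big((z^2+q)^{3/2}\big).
\end{equation}

\step{Step 4: A bound for all normals.}
We claim that for every $\eta>0$, if $\epsilon_1$ is small enough,
\begin{equation}\label{pointwise}
G(x,\nu)\le-b\Big(q-\frac{n-1}2z^2\Big)+\eta(z^2+q)\qquad\text{for }|z|\le\epsilon_1,\ \nu\in\Sp.
\end{equation}
By \eqref{taylor} there is $q_0=q_0(n,\eta)>0$ such that this holds when $q\le q_0$ and $|z|\le q_0$.

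Let $G_0$ be defined as $G$, with $t(e)$ replaced by $t_0$. By rotational symmetry, $G_0(\hat x,\nu)$ is an affine function of $q$. By \eqref{signs} it equals $\psi(1)=0$ at $q=0$. So $G_0(\hat x,\nu)=-b'q$ for some $b'$. Since $G_0\le\Phi$, letting $q\to0$ in \eqref{taylor} gives $b'\ge b$.

By \eqref{level}, the conditions $f_e(x)>t(e)$ and $f_e(\hat x)>t_0$ can differ only if $|f_e(\hat x)-t_0|\le C\epsilon_1$. The measure of this set of directions $e$ tends to $0$ with $\epsilon_1$, uniformly in $\hat x$ and $v$. For small $\epsilon_1$ we therefore have
$$G(x,\nu)\le G_0(\hat x,\nu)+\eta q_0\le-bq+\eta q\qquad\text{when }q\ge q_0.$$
This proves \eqref{pointwise}.

\step{Step 5: Comparison with the deficit.}
Consider the field
$$W(x)=\frac{(n-1)x+x|x|^{-n}}n=\Big(1+\frac{n-1}2z^2+O(|z|^3)\Big)\hat x.$$
Its divergence is $n-1$ plus a mass $\omega_n$ at the origin. So its flux through $\partial^*K$ is $n\omega_n$. Evaluating $q$ at $\nu=\nu_K$, we get
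\begin{equation}\label{deficit}
\begin{split}
n\omega_n\delta(K)&=\int_{\partial^*K}(1-W\cdot\nu_K)\,d\Hh\\
&=\int_{\partial^*K}\Big(q-\frac{n-1}2z^2\Big)d\Hh+O(\epsilon_1)\int_{\partial^*K}(z^2+q)\,d\Hh.
\end{split}
\end{equation}
As $\delta(K)\ge0$, this gives $\int z^2\le C\int q$ for small $\epsilon_1$. Since the origin is a center, Lemma \ref{FJlem} gives $\int q\le C\delta(K)$. This proves \eqref{radial}. Finally, \eqref{pointwise} and \eqref{deficit} yield
$$\int_{\partial^*K}G(x,\nu_K)\,d\Hh\le\big(-bn\omega_n+C(\eta+\epsilon_1)\big)\delta(K).$$
Choosing first $\eta$ and then $\epsilon_1$ small proves \eqref{avg}.
\end{proof}

\subsection{Filling the cavities}

\begin{prop}\label{fill}
Let $r_1\in(r_*,1)$. There is $c=c(n,r_1)>0$ with the following property. Suppose that $|E_j\Delta\B|\to0$ and $\sigma(E_j)\ge\lambda_*/2$. For large $j$, one can write $E=E_j$, up to a null set, as $K\setminus D$ with $D\subset K$, $|K|\to\omega_n$ and $|D|\to0$. Furthermore, there are numbers $p,s\ge0$ such that, with $\varrho=(|D|/|K|)^{1/n}$ and $Q=\delta(K)+p$:
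\begin{enumerate}[(a)]
\item $P(E)=P(K)+P(D)-2s$ and $s\le o(1)Q$;
\item $\sigma(E)\le\lambda(v_\varrho)-cQ$;
\item if $B_{r_1}\subset E$, then $P(D)=p+s$.
\end{enumerate}
Here $o(1)$ tends to $0$ as $j\to\infty$.
\end{prop}

\begin{proof}
Fix $\epsilon=\frac14\min\{\epsilon_1,1-r_1\}$. In this proof, constants may depend on $r_1$.

\step{Step 1: Bounds on $E$.}
Let $m(r)=|E\setminus B_r|$ for $r\ge1$. Applying \eqref{reliso} to $E\setminus B_r$ gives $-m'\ge c\,m^{(n-1)/n}$ a.e. Since $m(1)\to0$, we get $m(1+\epsilon)=0$ for large $j$. So we may assume $E\subset B_{1+\epsilon}$. Then \eqref{bisect}, applied to a half-space, gives $P(E)\le C$.

\step{Step 2: Choice of $K$ and $D$.}
Let $N=B_{1-\epsilon}\setminus\overline B_{1-2\epsilon}$. The relative isoperimetric inequality in $N$ gives
$$|N\setminus E|\le C|N\setminus E|^{1/n}P(E;N)\le o(1)P(E;N).$$
We can therefore choose $r\in(1-2\epsilon,1-\epsilon)$ with $P(E;\partial B_r)=0$ and
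$$s:=\Hh(\partial B_r\setminus E^{(1)})\le o(1)P(E;N).$$
Put
$$K=E\cup B_r,\qquad D=B_r\setminus E,\qquad p=P(E;B_r\setminus B_{r_1}).$$
Then $P(K)=P(E;\R^n\setminus B_r)+s$ and $P(D)=P(E;B_r)+s$. This gives (c) and the identity in (a).

Let $y$ be a center of $K$, and let $T(x)=\mu(x-y)$, where $|T(K)|=\omega_n$. The potentials $\int_K|x-\cdot|^{-1}dx$ converge uniformly to the potential of $\B$, which is strictly radially decreasing. Hence $y\to0$ and $\mu\to1$. Proposition \ref{average} thus applies to $T(K)$ with $v=v_\varrho=|T(E)|/2$.

Pull the sets in \eqref{level} back by $T$, and call them $U_e$ again. Then $|K\cap U_e|=|E|/2$, and \eqref{avg} holds for $K$ with a smaller $c$. By \eqref{radial}, $P(K;B_{1-\epsilon})\le C\delta(K)$. Consequently
$$s\le o(1)P(E;N)\le o(1)\big(p+P(K;B_{1-\epsilon})\big)\le o(1)Q,$$
which completes (a).

\step{Step 3: Testing $E$.}
We have $f_e(x)\ge x\cdot e$, and $t(e)\to r_*<r_1$ uniformly by \eqref{level}. Therefore
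\begin{equation}\label{seen}
\int_{\Sp}\chi_{U_e}(x)\,de\ge c\qquad\text{for }r_1\le|x|\le1+\epsilon.
\end{equation}
Since $E\subset K$, \eqref{test} gives
$$\sigma(E)\Hh(\partial^*E\cap U_e)\le\Hh(K^{(1)}\cap\partial U_e).$$
Moreover,
$$\Hh(\partial^*E\cap U_e)\ge\Hh(\partial^*K\cap U_e)-s+\Hh(\partial^*E\cap B_r\cap U_e).$$
Let $\overline H=\int_{\Sp}\Hh(\partial^*E\cap U_e)\,de$. Combining the last two displays with \eqref{avg} and \eqref{seen}, we obtain
$$\big(\sigma(E)-\lambda(v_\varrho)\big)\overline H\le-c\delta(K)+s-cp\le-\frac c2\,Q.$$
By \eqref{seen} and Step 1, $0<\overline H\le P(E)\le C$. This proves (b).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
The last sentence of the theorem was proved in Section \ref{holes}. For the rest, suppose that
$$\rho_j\to0,\qquad\delta(E_j)\le\delta(A_{\rho_j}),\qquad\tau(E_j)\ge\tau(A_{\rho_j}).$$
It suffices to show that, for large $j$, the last inequality is an equality and $E_j$ has the stated form.

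By Lemma \ref{FJlem}, after similarities $|E_j\Delta\B|\to0$. Apply Proposition \ref{fill} with $r_1=(1+r_*)/2$, and drop the index $j$. Note that $|E|=(1-\varrho^n)|K|$ and
$$1+\delta(A_\rho)=(1+\rho^{n-1})(1-\rho^n)^{-(n-1)/n}.$$
By (a) and the isoperimetric inequality for $K$ and for $D$,
$$\delta(A_\rho)\ge\delta(E)\ge\delta(A_\varrho)-Cs.$$
If $\varrho>\rho$, it follows that $\varrho^{n-1}-\rho^{n-1}\le Cs$, and so $\varrho^n-\rho^n\le C\varrho s$. By Lemma \ref{ball}(iii), whether or not $\varrho>\rho$, we get $\lambda(v_\varrho)\le\lambda(v_\rho)+o(1)Q$. Proposition \ref{core} and (b) now give
$$\lambda(v_\rho)\le\sigma(E)\le\lambda(v_\varrho)-cQ\le\lambda(v_\rho)-(c-o(1))Q.$$

Hence $Q=0$ for large $j$, and equality holds throughout. In particular $K$ is a ball, $s=0$ and $\varrho=\rho$. Finally, $P(E)=P(K)+P(D)$ and $\delta(E)\le\delta(A_\rho)$ force equality in the isoperimetric inequality for $D$. So $D$ is a ball.
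\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Part (i) was proved in Section \ref{holes}. In (ii), sets with $\sigma(E)<\lambda_*/2$ satisfy the inequality with $c=\lambda_*/2$. So consider any sequence as in Proposition \ref{fill}, with $r_1=r$ and $B_r\subset E_j$.

By (a), (c) and the isoperimetric inequality,
$$|D|\le C|D|^{1/n}P(D)\le o(1)Q.$$
Hence $\lambda(v_\varrho)\le\lambda_*+o(1)Q$. Also $P(E)\le P(K)+p$, so $\delta(E)\le CQ$. By (b), $\sigma(E)\le\lambda_*-c\delta(E)$ for large $j$, where $c$ does not depend on the sequence. This proves the inequality in (ii).

For sharpness, take $E=\B\setminus\overline B(y,\rho)$ with $r<|y|<1$ fixed and $\rho\to0$. Then $\delta(E)$ is comparable to $\rho^{n-1}$, while $\tau(E)\ge\tau(\B)-C\rho^{n-1}$ by Lemma \ref{tiny}.
\end{proof}

\section{Proof of Theorem \ref{range}}\label{constr}

Let $D=\bigcup_iD_i$ be a union of disjoint closed balls in $\B$, and let $\Omega=\B\setminus D$. The spheres $\partial D_i$ and $\Sp$ are disjoint. Therefore $P(D)=\sum_iP(D_i)$, and if this is finite, then
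\begin{equation}\label{bdry}
\partial^*\Omega=\Sp\cup\bigcup_i\partial D_i\qquad\text{up to an $\Hh$-null set.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{range}]
Assume (ii). Then $P(\Omega)\le P(A_\rho)$. Since there is more than one ball, $|D|<|B_\rho|$. So $\delta(\Omega)<\delta(A_\rho)$, and Theorem \ref{main} with its equality case gives (i).

Now assume (i). Choose $\rho_1<\rho$ with $\tau(A_{\rho_1})>t$, and put $\Omega_1=A_{\rho_1}$. We may take $\rho_0$ so small that $\tau(A_{\rho_0})<2$, so that $t<2$.

\step{Step 1: Two operations.}
Let $\Omega'$ be $\B$ minus finitely many disjoint closed balls contained in $\B$, with $\tau(\Omega')>t$. We claim that the following operations are possible.
\begin{enumerate}
\item[(A)] Given $y\in\Omega'$, remove an arbitrarily small closed ball centered at $y$, keeping $\tau>t$.
\item[(B)] Given $\epsilon>0$, remove an arbitrarily small closed ball lying within distance $\epsilon$ of $\Sp$, so that $t<\tau<t+\epsilon$.
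\end{enumerate}
Operation (A) is Lemma \ref{tiny}. For (B), perform (A) so close to $\Sp$ that the new ball can slide radially out to $\Sp$ without meeting the other holes.

The trace constant varies continuously during the slide. Indeed, let $\zeta$ be a cutoff function equal to $1$ near the moving ball and supported in $\Omega'$. For a small vector $w$, the field with components
$$\frac1{n-1}\sum_k\partial_k\big(\zeta(x)(w_ix_k-w_kx_i)\big)$$
is divergence free and equals $w$ near the ball. Its time-one flow translates the ball by $w$, preserves volume, and is $(1+C|w|)$-bi-Lipschitz. So it changes $\sigma$ by a factor $1+O(|w|)$.

When the gap $g$ between the ball and $\Sp$ is small, test with the part of the gap lying within distance $\sqrt g$ of the radial axis. Its relative perimeter is $O(g^{n/2})$, and its trace has area at least $cg^{(n-1)/2}$. Thus $\sigma=O(\sqrt g)$, with a constant depending on the ball. The intermediate value theorem now gives (B).

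\step{Step 2: The construction.}
We obtain $\Omega_j$ from $\Omega_{j-1}$ by one operation, using (B) with $\epsilon=1/j$ for infinitely many $j$. For each such $j$, fix a competitor $F_j$ in $\Omega_j$ with
$$P(F_j;\Omega_j)<(t-1+1/j)\,h_{\Omega_j}(F_j).$$
By removing a tiny ball from $F_j$, we may assume $|F_j|<|\Omega_j|/2$. We choose the successive holes so small that their total perimeter, including the first hole, is at most $P(B_\rho)$, and that $\Omega:=\bigcap_j\Omega_j$ satisfies $|F_j|\le|\Omega|/2$ for all these $j$.

By \eqref{bdry}, $h_\Omega(F_j\cap\Omega)\ge h_{\Omega_j}(F_j)$. Also $P(F_j\cap\Omega;\Omega^{(1)})\le P(F_j;\Omega_j)$. Hence $\tau(\Omega)\le t$. Conversely, a competitor $F$ in $\Omega$ is a competitor in every $\Omega_j$, so
$$P(F)\ge t\,h_{\Omega_j}(F)\ge t\Big(h_\Omega(F)-\sum_{i>j}P(D_i)\Big).$$
Letting $j\to\infty$ gives $\tau(\Omega)\ge t$.

\step{Step 3: The additional requirements.}
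If only (B) is used, the holes are locally finite in $\B$. Then $\Omega$ is open and connected, and $\partial\Omega=\Sp\cup\bigcup_i\partial D_i$. So \eqref{hyp} follows from \eqref{bdry}.

To make $D$ dense, fix a dense sequence in $\B$. Alternate (B) with (A), the latter applied at the first point of the sequence that has not yet been removed.
\end{proof}

\section{Proof of Theorem \ref{char}}\label{last}

\begin{proof}[Proof of Theorem \ref{char}]
Write $\sigma,I,M$ for $\sigma(E),I(E),M(E)$.

\step{Step 1: The upper bound.}
If $|E\cap B(x,r)|\le|E|/2$, then \eqref{test} gives $\sigma P(E;B(x,r))\le n\omega_nr^{n-1}$. Otherwise a smaller concentric ball bisects $E$, and \eqref{bisect} gives $\sigma P(E)\le2n\omega_nr^{n-1}$. Thus $\sigma\le2n\omega_n/M$. Blowing up at a point of $\partial^*E$ shows that $M\ge\omega_{n-1}$, so $\sigma\le C$. Then \eqref{reliso} gives $I\ge c\sigma$.

\step{Step 2: The lower bound.}
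We may assume $I>0$ and $M<\infty$. Testing with small balls at a point of $E^{(1)}$ gives $I\le n\omega_n^{1/n}$. Hence $k:=I/(2n)<(\omega_n/2)^{1/n}$.

Let $F$ be a competitor, and let $\mu$ be the restriction of $\Hh$ to $\partial^*F\cap E^{(1)}$. For $x\in\partial^*F\cap\partial^*E$ put $g(r)=|F\cap B(x,r)|^{1/n}$. Testing $I$ with $F\cap B(x,r)$ gives
$$I\,g^{n-1}\le\mu(B(x,r))+n\,g^{n-1}g'\qquad\text{for a.e. }r>0.$$
The function $g$ is bounded, and $g(r)/r\to(\omega_n/2)^{1/n}>k$ as $r\to0$. So there is a first $\bar r>0$ with $g(\bar r)=k\bar r$, and $\bar r\le|F|^{1/n}/k$. On $(0,\bar r)$ we have $g(r)>kr$, and $g'\le k$ on a subset of positive measure. Therefore some $r_x<\bar r$ satisfies
$$\mu(B(x,r_x))\ge\frac I2\,g(r_x)^{n-1}\ge cI^nr_x^{n-1}.$$

By the Vitali covering lemma, there are disjoint balls $B(x_i,r_{x_i})$ whose fivefold dilates cover $\partial^*F\cap\partial^*E$. It follows that
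$$h_E(F)\le M\sum_i(5r_{x_i})^{n-1}\le CMI^{-n}\mu(\R^n)=CMI^{-n}P(F;E^{(1)}).\qedhere$$
\end{proof}

\end{document}
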